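\documentclass[aps,preprint,amsmath,amssymb,nofootinbib]{revtex4}

\begin{document}

\title{Photoproduction of mixed radions with a $W$ boson at a proton-proton collider}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Higgs-radion mixing through the process $pp\to p\gamma p\to pWRqX$. We derive a closed-form lower bound on its tree-level cross section, valid at all energies. Where gluon fusion of the radion is suppressed, we estimate that this process is 10 to 50 times more frequent than single radion photoproduction for $m_R=300$--$500$ GeV. We adopt the luminosity, proton tagging and statistical test used earlier for single production, and likewise keep only irreducible backgrounds. For $m_R=300$, 400 and 500 GeV the projected reach in this region is $\Lambda_\phi=31$, 16 and 10 TeV at the LHC, and 54, 32 and 23 TeV at a 100 TeV collider. The earlier projections extend to 5 TeV.
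\end{abstract}

\maketitle

\section*{Introduction}

The 125 GeV boson found at the Large Hadron Collider (LHC) \cite{higgs} behaves like the Higgs boson of the standard model (SM), but it may have a scalar partner. The Randall-Sundrum (RS) model \cite{RS} contains such a partner, the radion. A curvature coupling $\xi$ mixes the two fields into a Higgs-like state $H$ and a radion-like state $R$ \cite{GRW,mixing}. Most LHC constraints on $R$ rely on gluon fusion \cite{Frank,Chak,Ahmed}. They are weak in a funnel around $\xi\sim1$, where the top loop cancels against the anomalous coupling to gluons. Refs.~\cite{Frank,Chak} propose an electron-positron collider for this region, and the study in Ref.~\cite{Frank} treats radion scales $\Lambda_\phi=3$--$5$ TeV. Production with a $Z$ boson has also been considered \cite{Angelescu}.

\c{S}ahin, Spor, Yilmaz and Akkaya Sel\c{c}in \cite{Sahin} proposed the subprocess $\gamma q\to Rq$, with the photon-emitting proton tagged in a forward detector. They reported that 3000 fb$^{-1}$ would cover almost all of the allowed region above $\xi=0.5$ for $\Lambda_\phi=3$ and 5 TeV. Exclusive two-photon production was studied in Refs.~\cite{Goncalves,Tamlihat}. These reactions proceed mainly through the small $R\gamma\gamma$ and $R\gamma Z$ vertices.

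In this paper we use the tree-level $RWW$ vertex instead. In $\gamma q\to WRq'$ the photon splits into a $W$ pair, and one member fuses with a $W$ emitted by the quark. The mixing that switches off gluon fusion enhances this vertex by a factor of 6 to 12 for $m_R\le500$ GeV.

The mechanism is known for the SM Higgs boson at $e\gamma$ and $ep$ colliders \cite{HWZ,Cheung}, and it was simulated for the LHC in Refs.~\cite{Ovyn,Favereau}. To our knowledge, the closed-form lower bound on its cross section and the application to the radion are new. The bound is proved at tree level. The sensitivities obtained from it are idealized projections, and we indicate which of their inputs are estimates.

\section*{The mixed radion of the RS model and its couplings}

We use the model of Refs.~\cite{Frank,Sahin} with $kr_c\pi=35$. Signs follow Ref.~\cite{Frank}, so that the conformal value is $\xi=1/6$. We write $M=m_R$ and $m=m_W=80.4$ GeV, and take $v=246$ GeV, $m_H=125$ GeV, $m_t=172.5$ GeV, $\alpha=1/137$ and $\alpha_s=0.1$. The $RWW$ interaction is
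\begin{equation}
{\cal L}_{RWW}=\kappa\,g\,m\,R\,W^+_\mu W^{-\mu},\qquad g=2m/v .
\label{RWW}
\end{equation}
Our cross section bound holds for any $\kappa$. To relate $\kappa$ to $\xi$ and to compute branching ratios, we work to first order in $v/\Lambda_\phi$. The neglected terms are of relative order $\kappa^2$ and $v^2/\Lambda_\phi^2$.

By the Higgs equation of motion, the classical trace of the stress tensor is proportional to $[(1-6\xi)\Box+m_H^2]{\cal H}^\dagger{\cal H}$, where ${\cal H}$ is the doublet. Apart from the field-strength terms, an on-shell radion therefore has the single interaction $-C R\,{\cal H}^\dagger{\cal H}$, with $C=[(1-6\xi)M^2-m_H^2]/\Lambda_\phi$. It induces the Higgs field $CvR/(M^2-m_H^2)$, so that
\begin{equation}
\kappa=\lambda\,\frac{v}{\Lambda_\phi},\qquad \lambda=1-\frac{6\xi}{1-m_H^2/M^2}.
\label{kappa}
\end{equation}
The $RHH$ vertex is $C+3m_H^2\kappa/v=\kappa(M^2+2m_H^2)/v$. These leading-order couplings go back to Ref.~\cite{GRW}. With $r_i=m_i^2/M^2$, the widths in units of $\kappa^2M^3/(32\pi v^2)$ are
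\begin{align}
\Gamma_{WW}&=2\sqrt{1-4r_W}\,(1-4r_W+12r_W^2), &
\Gamma_{HH}&=\sqrt{1-4r_H}\,(1+2r_H)^2,\nonumber\\
\Gamma_{ZZ}&=\sqrt{1-4r_Z}\,(1-4r_Z+12r_Z^2), &
\Gamma_{t\bar t}&=12r_t(1-4r_t)^{3/2}.
\label{widths}
\end{align}
We ignore the dependence of the top coupling on the bulk profiles.

The field-strength couplings are $R\,(\alpha_s b_g G^2+\alpha b_\gamma F^2+2\alpha b_Z F\cdot Z)/(8\pi v)$, where
\begin{equation}
b_g=\kappa\left(F_t+\frac{8.8}{\lambda}\right),\qquad
b_\gamma=\kappa\left(\frac83F_t-F_W+\frac{20.9}{\lambda}\right).
\label{bs}
\end{equation}
Here $F_t$ and $F_W$ are the top and $W$ loop functions \cite{Frank,Sahin}. The constants are $8.8=7+2\pi/(35\alpha_s)$ and $20.9=2\pi/(35\alpha)-11/3$. We take $b_Z$ to be $\kappa$ times its SM value \cite{Djouadi}.

The center of the funnel is the minimum of $|b_g|$ at fixed $\Lambda_\phi$,
\begin{equation}
\lambda=\lambda_g\equiv-8.8\,{\rm Re}F_t/|F_t|^2 .
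\label{funnel}
\end{equation}
For $M<2m_t$ the coupling $b_g$ vanishes there. In the units of (\ref{widths}), $\Gamma_{gg}=\alpha_s^2|b_g/\kappa|^2/\pi^2$. For $\Lambda_\phi\geq3$ TeV this is less than 10\% of the total width on the contours obtained below, and it is negligible in the funnel. We omit it from the branching ratios.

\section*{The cross section of $pp\to p\gamma p\to pWRqX$ and Numerical Results}

Consider $\gamma(k)\,q(p_1)\to W(p)\,R\,q'(p_2)$ with massless quarks. Define
\begin{equation}
\sigma_0=\frac{\alpha m^2}{4\pi^2v^4}=127.1~{\rm fb},\qquad
\Phi(u)=u-2+(u+2)e^{-u},
\end{equation}
with $\Phi(u)=0$ for $u<0$. We shall show that, at every $\hat s=(k+p_1)^2$, the complete tree-level cross section obeys
\begin{equation}
\hat\sigma(\hat s)\ \geq\ \kappa^2\,\sigma_0\,\eta\;\Phi\!\left(\ln\frac{\hat s}{s_*}\right).
\label{main}
\end{equation}
With $c_0=\ln10/0.9=2.558$, the constants are
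\begin{gather}
\delta=\frac{c_0\,m^3}{M^2(M+2m)},\qquad
\eta=0.9\,(1-2\delta)\,e^{-m^2/M^2},\nonumber\\
s_*=\frac{1-\delta}{1-2\delta}\left[(M+m)^2+(c_0-1)m^2\right].
\label{consts}
\end{gather}
The only condition is $\delta<1/2$, which holds for $M\geq102$ GeV. The function $\Phi$ is familiar from the effective $W$ approximation \cite{Dawson}, but that approximation is not used in the proof.

We begin with the amplitude. In an external plane wave, the divergence of the $W$ field equation gives $m^2D\cdot W=D\cdot J$. The right side vanishes for the current of massless quarks. Hence both the field radiated by the quark and the outgoing wave are governed by the operator $(D^2+m^2)W_\nu-2ieF_{\mu\nu}W^\mu$. This is the simplification known from the nonlinear gauge \cite{Fujikawa}: the propagator is proportional to $g_{\mu\nu}$, and no Goldstone diagrams occur. A photon with polarization $\epsilon$ acts on a $W$ wave with momentum $\ell$ and polarization $w$ as
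\begin{equation}
V(\ell)w=2e\left[(\epsilon\cdot\ell)\,w+fw\right],\qquad
fw\equiv k\,(\epsilon\cdot w)-\epsilon\,(k\cdot w).
\end{equation}
Let $q=p_1-p_2$, $Q^2=-q^2$ and $J^\mu=\bar u_2\gamma^\mu P_Lu_1$, and put
\begin{gather}
y=\frac{q\cdot k}{p_1\cdot k},\qquad z=\frac{p\cdot k}{q\cdot k},\qquad \zeta=\frac{1-z}{z},\nonumber\\
s_1=(q+k)^2=y\hat s-Q^2,\qquad d_1=Q^2+m^2,\qquad d_2=s_1-m^2 .
\end{gather}
It suffices to treat $W^+$ production from a parton of charge $e_q=2/3$ or $1/3$. The $W^-$ channels follow by CP, and the chirality plays no role below. Up to a phase the amplitude is $\kappa g^2m\,\epsilon_W^*\cdot T/\sqrt2$, where
\begin{equation}
T=\frac{V(p-k)J}{2\,d_1\,p\cdot k}-\frac{V(q)J}{d_1d_2}
+\frac{e}{d_2\,\hat s}\left[e_qX-\frac{(e_q-1)\,Y}{1-y}\right],
\end{equation}
\begin{equation}
X^\mu=\bar u_2\gamma^\mu(2\epsilon\cdot p_1+\not\!k\!\not\!\epsilon)P_Lu_1,\qquad
Y^\mu=\bar u_2(2\epsilon\cdot p_2+\not\!k\!\not\!\epsilon)\gamma^\mu P_Lu_1 .
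\end{equation}
The four terms describe absorption of the photon after $R$ is emitted, on the $W$ line before it is emitted, on the incoming quark, and on the outgoing quark.

We choose $\epsilon$ real, with $\epsilon\cdot k=\epsilon\cdot q=0$. The identities $V(q)J=e(X-Y)$ and $d_1+d_2=y\hat s$ give $T=-T_1/d_1+T_2/d_2$, with
\begin{equation}
T_1=-\frac{2e}{zy\hat s}\left[(\epsilon\cdot p)J+(1-z)fJ\right],\qquad
T_2=-\frac{e(1-e_qy)}{y\hat s}\left[X-\frac{Y}{1-y}\right].
\end{equation}
The factorization of the charge in $T_2$ is that of Ref.~\cite{GHL}.

The sum over $W$ polarizations equals $-T\cdot T^*+|p\cdot T|^2/m^2$, so it is at least $-T\cdot T^*$. We treat the three parts of this quantity in turn.

(i) We have $-J\cdot J^*=2Q^2$ and $-fJ\cdot(fJ)^*=|k\cdot J|^2=\hat s^2(1-y)$, while $J^*\cdot fJ$ is purely imaginary. Therefore $-T_1\cdot T_1^*\geq4e^2\zeta^2(1-y)/y^2$.

(ii) The Dirac equation gives $(q+k)\cdot X=\hat s\,\epsilon\cdot J$ and $(q+k)\cdot Y=(1-y)\hat s\,\epsilon\cdot J$. Thus $T_2$ is orthogonal to the timelike vector $q+k$, and $-T_2\cdot T_2^*\geq0$.

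(iii) In the interference term we average over the azimuth of $p$ about the photon direction in the $WR$ rest frame. Since $T_2$ and $z$ do not depend on this angle, the term with $\epsilon\cdot p$ drops out. Further, $k\cdot X=2(\epsilon\cdot p_1)\,k\cdot J$ and $\epsilon\cdot X=2(\epsilon\cdot p_1)\,\epsilon\cdot J+k\cdot J$. The same relations hold for $Y$, with $p_1\to p_2$ and the sign of the last term reversed. Hence ${\rm Re}\,(fJ)^*\cdot X=-{\rm Re}\,(fJ)^*\cdot Y=-|k\cdot J|^2$. The average of $-{\rm Re}\,T_1^*\cdot T_2$ is then $2e^2\zeta(1-e_qy)(2-y)/y^2$.

Since $0<1-e_qy<1$, for either photon polarization we obtain
\begin{equation}
\Big\langle\sum_{\rm pol}|\epsilon_W^*\cdot T|^2\Big\rangle\geq
\frac{4e^2}{y^2}\left[\frac{(1-y)\zeta^2}{d_1^2}-\frac{(2-y)\zeta}{d_1d_2}\right].
\end{equation}
The phase space is $dy\,dQ^2dz/(128\pi^3)$, the flux factor is $1/(2\hat s)$, and the quark helicity average gives $1/2$. Consequently
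\begin{equation}
\frac{d\hat\sigma}{dy\,dQ^2}\geq\frac{\kappa^2\sigma_0m^4}{\hat s\,y^2}
\left[\frac{(1-y)I_2}{d_1^2}-\frac{(2-y)I_1}{d_1d_2}\right],\qquad I_n=\int\zeta^n\,dz .
\label{diff}
\end{equation}

We next bound $I_1$ and $I_2$. The endpoints $\zeta_\pm$ solve $s_1=m^2(1+\zeta)+M^2(1+1/\zeta)$, so $\zeta_\pm=\rho e^{\pm u_0}$ with $\rho=M/m$. In terms of the increasing function $\omega(\zeta)=\zeta^2/(1+\zeta)^2$, we have $I_2=\int\omega\,d\zeta$ and $I_1=\int\omega\,d\zeta/\zeta$. It follows that
\begin{equation}
I_2-\rho I_1=\rho\int_0^{u_0}\!du\left[\omega(\rho e^{u})(e^{u}-1)-\omega(\rho e^{-u})(1-e^{-u})\right]\geq0 .
\label{I1}
\end{equation}
Both endpoints move outward as $s_1$ grows. Keeping only the upper one gives
\begin{equation}
m^2\frac{dI_2}{ds_1}\geq\frac{1}{(1+1/\zeta_+)^2(1-\rho^2/\zeta_+^2)}
\geq\exp\left(\frac{\rho^2}{\zeta_+^2}-\frac{2}{\zeta_+}\right)\geq e^{-1/\rho^2}.
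\end{equation}
As $I_2$ vanishes at threshold, $m^2I_2\geq e^{-m^2/M^2}[s_1-(M+m)^2]$.

We insert this inequality, (\ref{I1}) and $d_2\geq M(M+2m)$ in (\ref{diff}). The left side is nonnegative, so we may take positive parts $[\cdots]_+$:
\begin{equation}
\frac{d\hat\sigma}{dy\,dQ^2}\geq\frac{\kappa^2\sigma_0e^{-m^2/M^2}}{y^2}\,\frac{m^2}{d_1^2}
\left[y-\frac{Q^2+(M+m)^2}{\hat s}\right]_+
\left[1-y-\frac{(2-y)\,m\,d_1}{M^2(M+2m)}\right]_+ .
\end{equation}
The right side vanishes outside the physical region. Each bracket is a nonnegative, nonincreasing and convex function of $Q^2$, so their product is convex.

On $0<Q^2<9m^2$ the measure $m^2dQ^2/d_1^2$ has total weight 0.9, and the mean of $d_1$ is $c_0m^2$. We restrict the integral to this interval. By Jensen's inequality we may then replace $d_1$ by $c_0m^2$, and $Q^2$ by $(c_0-1)m^2$, in both brackets. The substitution $y=t(1-2\delta)/(1-\delta)$ gives
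\begin{equation}
\hat\sigma\geq\kappa^2\sigma_0\,\eta\int_{s_*/\hat s}^1\frac{(t-s_*/\hat s)(1-t)}{t^2}\,dt
=\kappa^2\sigma_0\,\eta\,\Phi\!\left(\ln\frac{\hat s}{s_*}\right)
\end{equation}
for $\hat s>s_*$. For smaller $\hat s$ the claim is trivial. This proves (\ref{main}).

We now fold (\ref{main}) with the photon and quark distributions:
\begin{equation}
\sigma_{WR}=2\int_{0.015}^{0.15}\frac{dx_1}{x_1}\,n(x_1)\int\frac{dx_2}{x_2}\,\Sigma(x_2)\,\hat\sigma(x_1x_2s).
\label{fold}
\end{equation}
The factor 2 counts the two protons, and the range of $x_1$ is the forward detector acceptance of Ref.~\cite{Sahin}. Here $n=x\,dN_\gamma/dx$, and $\Sigma=\sum x\,q(x)$ runs over $u,d,s,c$ and their antiquarks. We use
\begin{equation}
n(x)=\frac{2\alpha}{\pi}\ln\frac{0.25}{x},\qquad
\Sigma(x)=0.75\left[\ln\frac{0.6}{x}\right]_+ .
\label{pdf}
\end{equation}

These forms are chosen on the low side. At $x=0.015$, 0.03, 0.05, 0.1 and 0.15, the elastic spectrum \cite{Budnev,Sahin} gives $\pi n/\alpha=5.68$, 4.26, 3.23, 1.93 and 1.28. Our form gives 5.63, 4.24, 3.22, 1.83 and 1.02. At $x=10^{-3}$, $10^{-2}$, 0.1, 0.3 and 0.5, the leading-order benchmark densities at the scale 100 GeV \cite{LH} give $\Sigma\simeq9.0$, 3.6, 1.4, 0.57 and 0.17. Our form gives 4.8, 3.1, 1.3, 0.52 and 0.14.

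Let $\Phi_j$ be the $j$-fold integral of $\Phi$ from zero. The $x_2$ integral produces $0.75\,\Phi_2$, with argument $\ln(0.6x_1s/s_*)$. An integration by parts in $\ln x_1$ then yields
\begin{equation}
\sigma_{WR}\geq\kappa^2\sigma_*,\qquad
\sigma_*=\frac{3\alpha}{\pi}\sigma_0\,\eta
\left[\Phi_3(u_2)\ln\frac53-\Phi_3(u_1)\ln\frac{50}{3}+\Phi_4(u_2)-\Phi_4(u_1)\right].
\label{had}
\end{equation}
Here $u_2=\ln(0.09s/s_*)$, $u_1=u_2-\ln10$, and
\begin{align}
\Phi_3(u)&=\frac{u^4}{24}-\frac{u^3}{3}+\frac{3u^2}{2}-4u+5-(u+5)e^{-u},\nonumber\\
\Phi_4(u)&=\frac{u^5}{120}-\frac{u^4}{12}+\frac{u^3}{2}-2u^2+5u-6+(u+6)e^{-u}.
\end{align}
Table~\ref{tab} lists the values of $\sigma_*$. At $M=170$ GeV and $\sqrt s=14$ TeV we find $\sigma_*=5.1$ fb. This lies below the 17.5 fb of the full SM calculation without the acceptance cut \cite{Ovyn}, as it must. The bound loses most at low mass.

For comparison we estimate the rate of single production. This estimate does not enter our projected bounds. Photon and $Z$ exchange give
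\begin{equation}
\frac{d\hat\sigma(\gamma q\to Rq)}{dQ^2}=\frac{\alpha^3}{64\pi^2v^2}\left[1+(1-y)^2\right]Q^2\;
\frac12\sum_{h=L,R}\left|\frac{e_qb_\gamma}{Q^2}+\frac{z_hb_Z}{Q^2+m_Z^2}\right|^2 ,
\label{single}
\end{equation}
where now $y=(M^2+Q^2)/\hat s$, and $ez_h$ are the chiral couplings of the quark to the $Z$. The prefactor is 4.0 ab.

Put $\tau=M^2/\hat s$. Up to power corrections, the $Q^2$ integral of each term is $[1+(1-\tau)^2]L-\frac32(1-\tau)^2$. With the pseudorapidity cut of 2.5 used in Ref.~\cite{Sahin}, the photon term has $L\simeq5+\ln(x_1/x_2)$. The interference has $L\simeq\ln[(\hat s-M^2)/m_Z^2]$, and the $Z$ term has one unit less. We evaluate these at the typical values $\tau\simeq0.3$ and $x_1\simeq x_2$, and take the interference to be maximally constructive. With the flavor averages $\langle e_q^2\rangle\simeq2\langle e_qz_h\rangle\simeq0.29$ and $\langle z_h^2\rangle\simeq0.46$, this gives
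\begin{equation}
\sigma_R\simeq(4.0~{\rm ab})\,{\cal N}\left(1.9\,|b_\gamma|^2+1.4\,|b_\gamma b_Z|+1.5\,|b_Z|^2\right).
\label{est}
\end{equation}
Here ${\cal N}$ is the integral (\ref{fold}) with $\hat\sigma$ replaced by $\theta(\hat s-M^2)$.

At 14 TeV and for $M=300$, 400 and 500 GeV, we have ${\cal N}=0.20$, 0.15 and 0.11. At the center of the funnel $|b_\gamma/\kappa|=7.0$, 4.2 and 3.3, while $|b_Z/\kappa|=10.2$, 6.7 and 4.5. Allowing about a tenth for the Yukawa diagrams, $\sigma_R/\kappa^2\simeq0.3$, 0.09 and 0.035 fb. Our lower bounds are about 13, 30 and 45 times larger.

Equation (\ref{est}) also shows a disagreement with Ref.~\cite{Sahin}. For $M=400$ GeV and $\Lambda_\phi=3$ TeV, the diphoton yield is largest near $\kappa=0$. There $\sigma_R\simeq3$ ab and $BR(R\to\gamma\gamma)\simeq0.4\%$, which gives about 0.03 events in 3000 fb$^{-1}$. That paper reports a region with at least three events. We cannot reproduce its normalization, so we compare below both with its stated conclusions and with (\ref{est}).

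We turn to the sensitivity. As in Ref.~\cite{Sahin}, we take $L_{int}=3000$ fb$^{-1}$ and a survival factor $S=0.7$. We also assume that the bosons are identified perfectly, and keep only irreducible backgrounds. We apply no pseudorapidity cut to either signal or background. The two-parameter 95\% C.L. condition $\chi^2=N_S^2/N_B>5.99$ is met when $|\kappa|>\kappa_0$, where
\begin{equation}
\kappa_0^2=\frac{1}{\sigma_*\,BR}\sqrt{\frac{5.99\,\sigma_B}{S\,L_{int}\,\varepsilon}} .
\label{k0}
\end{equation}
Here $BR$ is the radion branching ratio, $\varepsilon$ is the branching fraction of the subsequent decays, and $\sigma_B$ is the background cross section before decays. By (\ref{kappa}), the region covered is
\begin{equation}
\left|1-\frac{6\xi}{1-m_H^2/m_R^2}\right|>\kappa_0(m_R)\,\frac{\Lambda_\phi}{v}.
\label{region}
\end{equation}

For $R\to W^+W^-$ we select three on-shell $W$ bosons, exactly one of which decays leptonically, so $\varepsilon=0.444$. Table 5 of Ref.~\cite{Ovyn} gives 0.20 fb for $\gamma q\to WWWq'$ at 14 TeV with three leptonic decays. This corresponds to $\sigma_B=6$ fb. We count all of this background, without a mass window or a restriction on $x_1$.

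For $R\to HH\to4b$ we have $\varepsilon=0.337$. The background is $\gamma q\to WHHq'$, which we estimate by scaling. For a single light Higgs boson, photoproduction with a $W$ gives 23 fb \cite{Ovyn}, which is 0.5\% of vector boson fusion \cite{YR4}. Both reactions are dominated by $WW$ fusion, and the same is true for Higgs pairs. We therefore apply this fraction to the vector boson fusion cross section for Higgs pairs, which is 2.06 fb at 14 TeV and 82.8 fb at 100 TeV \cite{DK}. The result is $\sigma_B\simeq0.0103$ fb and 0.414 fb, or about 7 and 290 events.

These events are spread over several hundred GeV in the pair mass, and we again count all of them. The 20 GeV window of Ref.~\cite{Sahin} would keep only a small fraction, which leaves a margin for the error of the estimate. Moreover, $\kappa_0$ grows only as $\sigma_B^{1/4}$.

Table~\ref{tab} gives $\kappa_0$ and the reach $\Lambda_g=v|\lambda_g|/\kappa_0$ at the center of the funnel. At the LHC, $\Lambda_g$ lies between 10 and 31 TeV for the tabulated masses up to 500 GeV. As an example of (\ref{region}), for $M=300$ GeV and $\Lambda_\phi=5$ TeV the LHC covers $\xi>0.37$ and $\xi<-0.09$. At this mass the region $\xi>0.5$ is covered up to $\Lambda_\phi=8$ TeV at the LHC, and up to about 14 TeV at 100 TeV.

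For $\Lambda_\phi=5$ TeV, our contour contains the region $\xi>0.5$ for the tabulated masses from 300 to 400 GeV at the LHC, and from 300 to 1000 GeV at 100 TeV. At higher masses our LHC contour does not contain all of the region claimed in Ref.~\cite{Sahin}, but it is stronger than what we find for single production. At $M=500$ GeV, the best channel of that paper, hadronic $ZZ$, has a background of 0.87 ab. With (\ref{est}) this gives $\kappa_0^2\simeq0.3$, against 0.021 here. Between 200 and 250 GeV we do not claim an advantage over that channel.

We finally compare with existing data. Where gluon fusion vanishes, the inclusive $ZZ$ searches \cite{ATLAS,CMS} constrain $R$ through vector boson fusion. The ATLAS limits on $\sigma\times BR(ZZ)$ in this mode range from 87 fb at 255 GeV to 1.5 fb at 1.8 TeV. The SM-like cross sections at 13 TeV are 1.67 pb for $M=250$ GeV and 1.26 pb for $M=300$ GeV \cite{YR4}. Near 250 GeV the data therefore give $|\kappa|<0.42$, or $\Lambda_\phi>6.7$ TeV at the center of the funnel. Our LHC contour at 300 GeV corresponds to an inclusive rate of 1.7 fb, about 50 times below the limit at 255 GeV.

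\section*{Conclusions}

We have proved the closed-form bound (\ref{main}) on the tree-level cross section of $\gamma q\to WRq'$. It holds at all energies and includes the interference among all four diagrams. In the funnel of the Higgs-radion mixing model, this reaction exceeds single radion photoproduction by an estimated factor of 10 to 50 for $m_R=300$--$500$ GeV. The projected region (\ref{region}) reaches $\Lambda_\phi=10$--$31$ TeV there at the LHC, and $23$--$54$ TeV at a 100 TeV collider. The photoproduction and linear collider studies \cite{Sahin,Frank} extend to 5 TeV, and present data reach about 7 TeV near $m_R=250$ GeV.

These numbers are projections, and the $HH$ channel rests on an estimated background. Like Ref.~\cite{Sahin}, we have left out reducible backgrounds, pile-up and detector efficiencies, and their effect can be large. At 170 GeV, the simulated same-sign lepton selection of Ref.~\cite{Ovyn} keeps 0.19 fb of signal and 0.80 fb of background. This makes $\kappa_0^2$ about 20 times larger than the ideal $WWW$ count at that mass. A detector-level study of the $HH$ channel is needed before the reach can be called realistic. The process brings no gain at the conformal point, where $\kappa=0$, and gluon fusion remains the natural probe outside the funnel.

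\begin{table}[h]
\caption{The lower bound $\sigma_*$ of (\ref{had}), the 95\% C.L. sensitivity $\kappa_0$ of (\ref{k0}) for $L_{int}=3000$ fb$^{-1}$, and the reach $\Lambda_g$ at the center of the funnel in the better channel. Entries with $\kappa_0\gtrsim0.3$ are only indicative, because (\ref{kappa}) and (\ref{widths}) neglect terms of relative order $\kappa^2$.\label{tab}}
\begin{ruledtabular}
\begin{tabular}{lccccccc}
$m_R$ (GeV) & 200 & 250 & 300 & 400 & 500 & 700 & 1000\\ \hline
$\eta$ & 0.625 & 0.728 & 0.784 & 0.839 & 0.863 & 0.883 & 0.892\\
$\sqrt{s_*}$ (GeV) & 314 & 355 & 400 & 495 & 591 & 788 & 1086\\
$BR(WW)$ & 0.738 & 0.702 & 0.452 & 0.424 & 0.411 & 0.431 & 0.458\\
$BR(HH)$ & 0 & 0 & 0.347 & 0.301 & 0.263 & 0.246 & 0.245\\
$-\lambda_g$ & 12.1 & 11.4 & 10.4 & 7.0 & 6.0 & 4.5 & 1.8\\ \hline
\multicolumn{8}{l}{$\sqrt s=14$ TeV}\\
$\sigma_*$ (fb) & 5.45 & 4.93 & 4.08 & 2.62 & 1.66 & 0.688 & 0.201\\
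$\kappa_0$, $WW$ & 0.22 & 0.24 & 0.33 & 0.42 & 0.54 & -- & --\\
$\kappa_0$, $HH$ & -- & -- & 0.081 & 0.109 & 0.146 & 0.235 & 0.43\\
$\Lambda_g$ (TeV) & 13 & 12 & 31 & 16 & 10 & 4.7 & --\\ \hline
\multicolumn{8}{l}{$\sqrt s=100$ TeV}\\
$\sigma_*$ (fb) & 78.4 & 81.1 & 77.6 & 66.6 & 56.1 & 40.6 & 26.6\\
$\kappa_0$, $HH$ & -- & -- & 0.047 & 0.054 & 0.063 & 0.077 & 0.095\\
$\Lambda_g$ (TeV) & -- & -- & 54 & 32 & 23 & 14 & 4.5\\
\end{tabular}
\end{ruledtabular}
\end{table}

\end{document}
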